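\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent}
\begin{document}

\begin{center}
{\bf Explicit irreducible unitary representations of extended\\
diffeomorphism algebras on networks of closed strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give, in closed form, irreducible unitary representations of the non-centrally extended algebra of diffeomorphisms and local $U(1)$ transformations of any closed oriented manifold of dimension $d\geq2$. They exist for all real values of the central parameters and integrate to the group. The states are wave functions of a network of closed framed strings, with one chiral boson on each string. Irreducibility rests on an ergodic theorem for an explicit measure on such networks. In contrast, the maximum-weight modules of the same algebra contain states of negative norm unless all their parameters vanish.
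\end{abstract}

\section{Introduction}

Aldaya and Jaramillo \cite{AJ} constructed a maximum-weight representation of the algebra spanned by diffeomorphism modes $L_\mu({\bf m})$, local $U(1)$ modes $A({\bf m})$ and the generators $S^\rho({\bf m})$ of a Virasoro-like extension. It depends on parameters $\tilde C_\mu$, $\alpha$ and $C^\rho$, the last of which we call the {\it level}. Its distinguishing feature is explicitness. However, the formulas stop at third order in the group law, and the scalar product is fixed by an adjointness rule without a proof of positivity. We shall see that this product is indefinite.

The algebraic theory of these extensions is now well developed. Vertex and Fock modules were found by Rao and Moody \cite{RM}, Larsson \cite{La99} and Billig \cite{Bi06}, and Pal classified the irreducible modules with finite-dimensional weight spaces \cite{Pal}. None of this provides a Hilbert space at non-zero level. Larsson \cite{La14} leaves unitarity open. He observes that the gauge currents alone act unitarily on a fixed loop, and that this device fails for diffeomorphisms, which move the loop. On the negative side, Janssens and Niestijl \cite{JN} exclude non-trivial projective representations of the unextended connected group with positive energy when $d\geq2$.

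Here we construct irreducible unitary representations of the whole extended group by a single exact formula, eq.~(\ref{U}). The construction works on every closed oriented manifold with $d\geq2$, and gives a continuum of inequivalent representations for each value of the parameters. We know of no earlier explicit unitary representation at non-zero level in these dimensions.

Several ingredients have precedents. Realizing $S^\rho$ as the current of a loop comes from \cite{RM,La99}, and the gravitational group cocycle is Billig's \cite{Bi03}. Obtaining representations from ergodic quasi-invariant measures is a classical strategy \cite{VGG,GMS}. Shavgulidze constructed quasi-invariant measures on diffeomorphism groups \cite{Sh}, and Kosyak and L\'eandre used such measures for the Virasoro--Bott group \cite{KL}. Closest to our work, Romanov \cite{Ro} constructed quasi-invariant measures on {\it open} framed paths in $\R^d$, with an explicit density, and derived irreducible representations of the unextended group. Our measure on a single arc is a variant of his, written in the frame-bundle geometry used in \cite{CM}.

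An open path carries no conserved current, and hence no level. The new steps are to close the strings on an arbitrary manifold, to prove ergodicity within each isotopy class, and to show that the operators $S^\rho$ determine the entire framed configuration.

Section 2 presents the measure on arcs and the algebra, and explains why the maximum-weight condition must be abandoned. Section 3 contains the main theorem and its proof. Section 4 discusses the physical content, and section 5 gives the conclusions.

\section{General setting}

\subsection{Technical formalism: random framed arcs}

Let $M$ be a closed connected oriented manifold of dimension $d\geq2$. Fix an auxiliary Riemannian metric, with connection $\nabla$ and volume form ${\rm vol}$. Let ${\cal E}$ be the bundle of positively oriented linear frames $z=(x,e)$, where $e:\R^d\to T_xM$. We write $e_i=e\epsilon_i$ for the images of the standard basis, and
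\[
w=\log{\rm vol}(e_1,\dots,e_d).
\]
Diffeomorphisms, always isotopic to the identity, act by $\varphi z=(\varphi(x),D\varphi\,e)$. The measure given in any positive chart by $\dd z=(\det e)^{-d-1}\dd x\,\dd e$ is invariant under this action, and under right multiplication by $SO(d)$.

Let $y^*$ be a finite list of frames over distinct points. Choose vector fields whose one-jets at these points form a basis, and compose their flows. We obtain diffeomorphisms $\varphi_\theta$, with $\theta$ in a small closed ball and $\varphi_0={\rm id}$. For each $y$ close to $y^*$, the map $\theta\mapsto\varphi_\theta y$ is a diffeomorphism onto a set containing a fixed neighbourhood of $y^*$. We call this a {\it transitive family} at $y^*$.

\head{The measure on arcs}
An {\it arc} is a continuous path $a=(\gamma,e):[0,1]\to{\cal E}$ such that $\gamma$ is $C^1$ and $\dot\gamma=e_1$. Arcs carry the uniform topology, and diffeomorphisms map arcs to arcs. The pair of end frames is denoted by $\partial a$.

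Write $e(t)=\tau(t)g(t)$, where $\tau$ is the parallel transport of $e(0)$. This identifies arcs homeomorphically with pairs $(z,g)$, where $z$ is the initial frame and $g$ is a continuous path in $GL^+(d)$ with $g(0)=1$. The inverse map consists in solving $\dot\gamma=\tau g\epsilon_1$, $\nabla_t\tau=0$.

Let $B^0$ be a $d\times d$ matrix of independent standard Brownian motions, and put
\begin{equation}
B=B^0+\tfrac1d(\tr B^0)\Lambda,\qquad
\Lambda\epsilon_i=\epsilon_{i+1}\ \ (i<d),\qquad \Lambda\epsilon_d=0. \label{B}
\end{equation}
This is a non-degenerate Brownian motion, and $(\cdot,\cdot)$ will denote the scalar product on matrices that makes it standard. The term in $\Lambda$ is needed only in Lemma \ref{decode}. Let $P_z$ be the law of the arc starting at $z$ with $\dd g=g\circ\dd B$, in the Stratonovich sense, and let $Q=\int\dd z\,P_z$. Since the equation is linear, $\sup_t|g^{\pm1}|$ has moments of all orders.

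The diffusion fields of $(\gamma,e)$ span the vertical directions of ${\cal E}$, and their brackets with the drift supply the horizontal ones. By H\"ormander's theorem \cite{Ho} there is a jointly smooth transition density $p_t(z,z')$. We can therefore disintegrate
\[
Q=\int_{{\cal E}^2}\dd y\,Q_y ,
\]
where $Q_y$ has mass $p_1(y)$ and is carried by $\{\partial a=y\}$.

For a continuous matrix function $h(t)$, the shift $B\mapsto B+\int h\,\dd t$ is realized path by path by
\begin{equation}
T_h(z,g)=(z,kg),\qquad \dot k=k\,g\,h\,g^{-1},\quad k(0)=1. \label{shift}
\end{equation}
The $T_h$ are homeomorphisms with $T_hT_{h'}=T_{h+h'}$. They preserve the measure class of $P_z$, by the Cameron--Martin theorem. Every $C^1$ path $k$ in $GL^+(d)$ starting at $1$ arises from some $h$, so their orbits are dense for fixed $z$. Hence $Q$ charges every non-empty open set.

\head{Action of the diffeomorphisms}
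With the tensor $\Gamma_\varphi=\varphi^*\nabla-\nabla$, define the matrix $h_\varphi=e^{-1}\Gamma_\varphi(e_1,e\,\cdot)$ and
\begin{equation}
r_\varphi(a)=\exp\Big(-\int_0^1(h_\varphi,\dd B)-\tfrac12\int_0^1(h_\varphi,h_\varphi)\,\dd t\Big), \label{r}
\end{equation}
where the first integral is an It\^o integral. By a partition of unity, any tensor field of a given type is a combination of finitely many fixed ones. The coefficient functions depend linearly on the field, and continuously in each $C^k$ norm. Thus
\begin{equation}
\int(h_\varphi,\dd B)=\sum_i\int\Gamma^i_\varphi(\gamma)\,\dd Z_i . \label{St}
\end{equation}
The $Z_i$ are fixed continuous martingales, whose integrands are bounded by polynomials in $|g^{\pm1}|$, locally uniformly in $z$. As $\gamma$ is $C^1$, integration by parts defines (\ref{St}) for all $\varphi$ at once. We always use this version. Outside a single null set, $r_\varphi(a)$ is then positive and smooth in $\varphi$.

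\begin{lemma}\label{arcs}
The following holds for arcs of any fixed duration.

(a) $\varphi_*(r_\varphi Q)=Q$. Consequently $\varphi_*(r_\varphi Q_y)=Q_{\varphi y}$ for almost every $y$.

(b) Let $a^*$ be an arc whose ends lie over distinct points, and ${\cal U}$ a neighbourhood of it. Then $Q_y({\cal U})$ exceeds a positive constant for almost every $y$ near $\partial a^*$. In particular, the transition density is positive at $\partial a^*$.
\end{lemma}

\begin{proof}
(a) We have $\circ\dd B=e^{-1}\circ\nabla e$, so the arc $\varphi a$ is driven by $B+\int h_\varphi\dd t$. Stop this drift when $a$ leaves a relatively compact open subset of ${\cal E}$. It is then bounded, and Girsanov's theorem gives $\int F(\varphi a)r_\varphi\,\dd P_z=\int F\,\dd P_{\varphi z}$ for every $F\geq0$ carried by arcs staying in the image of that subset. Exhaust ${\cal E}$, use monotone convergence, and integrate against the invariant measure $\dd z$. The second assertion is uniqueness of disintegration.

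(b) Take a transitive family at $\partial a^*$ and a small neighbourhood ${\cal U}'$ of $a^*$, with $\varphi_\theta{\cal U}'\subset{\cal U}$ for all $\theta$. Since $Q({\cal U}')>0$, Fubini's theorem provides $y^\circ$ near $\partial a^*$ such that $Q_{y^\circ}({\cal U}')>0$, the version (\ref{St}) is defined $Q_{y^\circ}$-almost everywhere, and (a) holds at $y^\circ$ for almost every $\theta$. For these $\theta$,
\[
Q_{\varphi_\theta y^\circ}({\cal U})\geq\int_{{\cal U}'}\min_{\theta'}r_{\varphi_{\theta'}}\,\dd Q_{y^\circ}>0 .
\]
The last assertion follows by continuity of the density.
\end{proof}

\subsection{Starting algebra}

\head{The extension and its group}
The real Lie algebra $\mathfrak g$ consists of vector fields $\xi$, functions $f$, and one-forms $\beta$ modulo exact forms, all smooth. For a fixed real $c$, its non-vanishing brackets are
\begin{equation}
\begin{gathered}
{}[\xi,\eta]={\cal L}_\xi\eta-c\,(\dv\xi\;\dd\dv\eta-\dv\eta\;\dd\dv\xi),\\
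[\xi,f]=\xi f,\qquad[\xi,\beta]={\cal L}_\xi\beta,\qquad[f,f']=f\,\dd f'-f'\dd f .
\end{gathered}\label{alg}
\end{equation}
On the flat torus $\R^d/2\pi\mathbb Z^d$, put
\[
L_\mu({\bf m})=i{\rm e}^{-i{\bf m}\cdot x}\partial_\mu,\qquad
A({\bf m})=i{\rm e}^{-i{\bf m}\cdot x},\qquad
S^\rho({\bf m})=i{\rm e}^{-i{\bf m}\cdot x}\dd x^\rho .
\]
With all generators on the right taken at ${\bf m+n}$, the brackets become
\begin{equation}
\begin{aligned}
{}[L_\mu({\bf m}),L_\nu({\bf n})]&=n_\mu L_\nu-m_\nu L_\mu-c\,m_\mu n_\nu(m_\rho-n_\rho)S^\rho,\\
[L_\mu({\bf m}),S^\nu({\bf n})]&=n_\mu S^\nu+\delta^\nu_\mu m_\rho S^\rho,\\
[L_\mu({\bf m}),A({\bf n})]&=n_\mu A,\qquad [A({\bf m}),A({\bf n})]=(n_\rho-m_\rho)S^\rho .
\end{aligned}\label{modes}
\end{equation}
For $c=1$ this is the algebra of \cite{AJ}, with the closure condition $m_\rho S^\rho({\bf m})=0$. If real elements act by skew-symmetric operators, then each of the three families obeys the adjointness rule of \cite{AJ}, namely $X({\bf m})^\dagger=X(-{\bf m})$.

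Constants and closed forms are central. A representation $\pi$ has {\it charge} $\alpha\in\R$ and {\it level} $C\in H_1(M,\R)$ if $\pi(1)=-i\alpha$ and $\pi(\beta)=-i\int_C\beta$ for closed $\beta$. On the torus this means $A({\bf 0})=\alpha$ and $S^\rho({\bf 0})=C^\rho$, where $C^\rho=\int_C\dd x^\rho$.

Define $\lambda_\varphi$ by $\varphi^*{\rm vol}=\exp(\lambda_\varphi){\rm vol}$, so that $\lambda_{\varphi'\circ\varphi}=\lambda_\varphi+\varphi^*\lambda_{\varphi'}$. Following \cite{Bi03}, we integrate $\mathfrak g$ to the group $G$ of triples with product
\begin{equation}
(\varphi,f,\beta)(\varphi',f',\beta')=
\big(\varphi'\circ\varphi,\ f+\varphi^*f',\
\beta+\varphi^*\beta'+f\,\dd\varphi^*f'-c\,\lambda_\varphi\,\dd\varphi^*\lambda_{\varphi'}\big). \label{group}
\end{equation}
Here $\varphi$ lies in the universal cover of the connected diffeomorphism group. The one-parameter subgroups of $G$ are obtained from flows by quadratures.

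\head{Maximum-weight vectors}
In \cite{AJ} the vacuum is annihilated by all modes whose index ${\bf m}$ has a positive first non-zero entry. Up to the normalization of the central generator, $\tilde C_\mu$, $\alpha$ and $C^\rho$ are its eigenvalues under the zero modes of (\ref{modes}). An elementary computation shows that this is incompatible with positivity.

\begin{proposition}\label{nogo}
Let $d\geq2$, and let a module of (\ref{modes}) carry a positive semi-definite Hermitian form obeying the adjointness rule. Let $v$ be a unit eigenvector of the zero modes, with the above eigenvalues. If all $L_\mu({\bf m})$ and $S^\nu({\bf m})$ annihilate $v$ for a single ${\bf m}\neq0$, then $C=0$. If $v$ is a maximum-weight vector, then also $\alpha=0$ and $\tilde C=0$.
\end{proposition}

\begin{proof}
The vectors $S^\nu(-{\bf m})v$ are null, because the $S$'s commute. The Cauchy--Schwarz inequality gives
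\[
0=\langle L_\mu(-{\bf m})v,S^\nu(-{\bf m})v\rangle=\delta^\nu_\mu\,m_\rho C^\rho-m_\mu C^\nu .
\]
Taking the trace, $(d-1)m_\rho C^\rho=0$, and then $C=0$. For a maximum-weight vector, $A(-{\bf m})v$ is now null as well. Its product with $L_\mu(-{\bf m})v$ is $-m_\mu\alpha$, so $\alpha=0$. Finally, the vectors $L_\mu(-{\bf m})v$ have Gram matrix $-m_\mu\tilde C_\nu-m_\nu\tilde C_\mu$. If $\tilde C\neq0$, this is indefinite for any ${\bf m}$ not parallel to $\tilde C$.
\end{proof}

\section{Dynamics}

\head{String networks}
Choose a bouquet of $N\geq2$ smooth simple loops in $M$, disjoint except at a common vertex, where the $2N$ half-edges point in distinct directions. Give each loop a flux $q_j>0$, in such a way that the $N$ pairs (flux, real homology class) are distinct. Put
\begin{equation}
C=\sum_jq_j\,[\text{loop }j]\in H_1(M,\R). \label{level}
\end{equation}
Every $C$ arises in this way. Indeed, a basis of $H_1(M,\R)$ is represented by such a bouquet: use the standard generators if $d=2$, and general position if $d\geq3$. Expand $C$ in this basis, discard the loops with zero coefficient and reverse those with negative coefficient. Then add two small contractible loops with different fluxes.

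Parametrize each loop by $t\in[0,2]$, with unit speed at the ends, and complete its velocity to a positive frame by orthonormal normal vectors. If $y_0$ is a positive orthonormal frame at the vertex, the initial and final frames of loop $j$ are $y_0o_j$ and $y_0o_j'$ for some $o_j,o_j'\in SO(d)$. We keep these rotations fixed.

A {\it network} $\omega$ consists of arbitrary junction frames $y=(y_0,\dots,y_N)\in{\cal E}^{N+1}$ and, for each $j$, an arc from $y_0o_j$ to $y_j$ followed by an arc from $y_j$ to $y_0o_j'$. The two arcs form a framed loop with base curve $\gamma_j:[0,2]\to M$. The vertex, under $y_0$, is called $x_0$. Our measure on networks is
\begin{equation}
\nu=\int\dd y_0\cdots\dd y_N\ \bigotimes_{j=1}^N Q_{(y_0o_j,\,y_j)}\otimes Q_{(y_j,\,y_0o'_j)} . \label{nu}
\end{equation}
Let $r_\varphi(\omega)$ be the product of (\ref{r}) over the $2N$ arcs. Lemma \ref{arcs}(a) gives
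\begin{equation}
\varphi_*(r_\varphi\nu)=\nu,\qquad\text{hence}\qquad
r_{\varphi'\circ\varphi}(\omega)=r_\varphi(\omega)\,r_{\varphi'}(\varphi\omega)\quad\text{a.e.} \label{qi}
\end{equation}
To {\it localize} $\nu$ will mean to restrict $y$ to a compact set. Since $p_1$ is continuous, a localized $\nu$ is finite. The law of each arc under it is at most a constant times $Q$, restricted to a compact set of initial frames.

A network is {\it embedded} if its loops are simple and meet only at the vertex. This is an open condition, because the velocities do not vanish and the half-edges have distinct directions. For the same reason, the parametrization of an embedded network by the abstract bouquet is bi-Lipschitz, with locally uniform constants.

The space of embedded networks is locally connected. Indeed, a transitive family splits the space of arcs locally as a product of a ball of end frames and a set of arcs with fixed ends. That set is therefore locally connected, and the space of networks is locally a product of a ball and $2N$ such sets.

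Let ${\cal O}$ be the connected component of the embedded networks containing our bouquet. It is open and diffeomorphism invariant. By Lemma \ref{arcs}(b), $\nu$ charges each of its non-empty open subsets.

\head{The representation}
A network carries the conserved current
\[
J_\omega(\beta)=\sum_jq_j\oint_{\gamma_j}\beta .
\]
We use the same symbol when the integrand contains $w$, evaluated on the frames of $\omega$. Let ${\cal F}$ be the bosonic Fock space over $\ell^2(\{1,\dots,N\}\times\{1,2,\dots\})$, with vacuum $|0\rangle$ and scalar products antilinear in the first entry. Define
\[
(\hat f_\omega)_{j,l}=\sqrt{\pi lq_j}\int_0^2f(\gamma_j(t))\,{\rm e}^{i\pi lt}\dd t,\qquad
\Phi_\omega(f)={\sf a}^\dagger(\hat f_\omega)-{\sf a}(\hat f_\omega),
\]
and let $W_\omega(f)=\exp\Phi_\omega(f)$ be the corresponding Weyl operator. Parseval's identity gives ${\rm Im}\langle\hat f_\omega,\hat f'_\omega\rangle=J_\omega(f\,\dd f')$. Hence
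\begin{equation}
W_\omega(f)W_\omega(f')={\rm e}^{-iJ_\omega(f\dd f')}W_\omega(f+f'),\qquad
W_{\varphi\omega}(f)=W_\omega(\varphi^*f). \label{Weyl}
\end{equation}
Fix $\alpha\in\R$ and a real closed one-form $\tilde C$. On the separable Hilbert space ${\cal H}=L^2({\cal O},\nu;{\cal F})$ we set
\begin{equation}
\begin{gathered}
\big(U(\varphi,f,\beta)\Psi\big)(\omega)={\rm e}^{-i\Theta_\omega(\varphi,f,\beta)}\,
r_\varphi(\omega)^{1/2}\,W_\omega(f)\,\Psi(\varphi\omega),\\
\Theta_\omega(\varphi,f,\beta)=J_\omega(\beta-c\,w\,\dd\lambda_\varphi)+\alpha f(x_0)+\int_{x_0}^{\varphi(x_0)}\tilde C .
\end{gathered}\label{U}
\end{equation}
The last integral follows $x_0$ along an isotopy representing $\varphi$.

For a vector field $\xi$, let $V_\xi$ be the derivative along its flow on networks. The derivative of $r_\varphi$ along this flow, at the identity, is
\[
D_\xi=-\sum_{\rm arcs}\int(h_\xi,\dd B),\qquad h_\xi=e^{-1}({\cal L}_\xi\nabla)(e_1,e\,\cdot).
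\]

\begin{theorem}
Let $M$ be any closed connected oriented manifold with $d\geq2$. For all $c$, $\alpha$, $\tilde C$ and every bouquet as above:
\begin{enumerate}
\item[(i)] $U$ is a strongly continuous unitary representation of $G$, with charge $\alpha$ and level (\ref{level}).
\item[(ii)] $U$ is irreducible.
\item[(iii)] There is a dense domain, invariant under $G$ and $\mathfrak g$, on which all generators are essentially skew-adjoint and satisfy (\ref{alg}). They are
\begin{equation}
\begin{gathered}
\pi(\beta)=-iJ(\beta),\qquad \pi(f)=\Phi(f)-i\alpha f(x_0),\\
\pi(\xi)=V_\xi+\tfrac12D_\xi+ic\,J(w\,\dd\dv\xi)-i\tilde C(\xi)(x_0).
\end{gathered}\label{pi}
\end{equation}
Only sums of constants and closed forms act as scalars.
\item[(iv)] Equivalent representations of this family have the same charge and share a current $J_\omega$. In particular, each charge and each level admit a continuum of inequivalent ones.
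\end{enumerate}
\end{theorem}

On the flat torus, take $\tilde C=\tilde C_\mu\dd x^\mu$. A full turn in direction $\mu$ then acts as ${\rm e}^{-2\pi i\tilde C_\mu}$. So ${\cal H}$ is a sum of joint eigenspaces of the $L_\mu({\bf 0})$, with eigenvalues in $\tilde C_\mu+\mathbb Z$. All three parameters of \cite{AJ} are therefore arbitrary, and no critical values have to be excluded.

\subsection{Classical configurations}

Two properties of $\nu$ are responsible for irreducibility. The first is that the roughness of a typical string encodes its parametrization and its frame.

\begin{lemma}\label{decode}
The map $\omega\mapsto J_\omega$ is injective on a Borel subset of ${\cal O}$ of full measure.
\end{lemma}

\begin{proof}
The support of $J_\omega$ is the bouquet, and the vertex is its only branch point. Removing the vertex leaves $N$ curves. Their orientations and fluxes are read from $J_\omega$, and their labels are then fixed by the pairs (flux, homology class). It remains to recover $t$ and $e(t)$ from an oriented curve.

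The quadratic variation $[Z]$ of a continuous semimartingale is almost surely the uniform limit of $4^{-n}$ times the number of successive displacements of $Z$ by $2^{-n}$ \cite{Ka}. This description does not involve the parametrization, and covariations follow by polarization. We discard the null set where it fails for one of the finitely many processes below.

Consider the first arc of a loop. By parallel transport, regard the $e_i$ as vectors in the Euclidean tangent space at its initial point. Then $\dd e=e\circ\dd B$ and $\dd w=\tr\dd B$. The curve determines its arc length $\ell$ and its unit tangent $u=e_1/|e_1|$. Let $\Pi$ be the projection on $u^\perp$, and let $\simeq$ denote equality up to $\dd t$ terms. We have
\[
\dd u\simeq|e_1|^{-1}\sum_{i\geq2}\Pi e_i\,\dd B_{i1},\qquad \dd\ell=|e_1|\,\dd t .
\]
The vectors $\Pi e_2,\dots,\Pi e_d$ span a volume $\exp(w)/|e_1|$. So the logarithm of the determinant of $\dd[u,u]/\dd\ell$ on $u^\perp$ equals, up to a universal additive constant,
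\[
\sigma=2w-(3d-1)\log|e_1| .
\]
Thus the curve determines $\sigma$.

The martingale parts of the components of $\dd u$ span the same space as $\dd B_{21},\dots,\dd B_{d1}$. Modulo this space, $\dd\sigma\simeq2\tr\dd B-(3d-1)\dd B_{11}$. Writing a prime for $\dd/\dd\ell$ and inverting on $u^\perp$, we obtain
\[
[\sigma,\sigma]'-[\sigma,u]'\,([u,u]')^{-1}\,[u,\sigma]'=\kappa\,t' .
\]
Here $\kappa$ is the variance of $2\tr B-(3d-1)B_{11}$ given $B_{21},\dots,B_{d1}$, at time one. It is positive, because this combination contains $B_{22}$ and $B$ is non-degenerate.

The curve therefore determines $t$, then $e_1=\dot\gamma$, and then $w$ through $\sigma$. Finally, (\ref{B}) gives $\dd[B,\tr B]=(1+\Lambda)\dd t$, whence
\[
\dd[e_i,w]=(e_i+e_{i+1})\,\dd t\qquad(i<d).
\]
This yields $e_2,\dots,e_d$ in turn. The first arc ends when the recovered time reaches $1$, and we repeat the procedure on the second arc.
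\end{proof}

The second property is the core of the construction.

\begin{proposition}\label{erg}
Let $F$ be a bounded real measurable function on ${\cal O}$ such that, for each $\varphi$, $F\circ\varphi=F$ almost everywhere. Then $F$ is almost everywhere constant.
\end{proposition}

A typical shift (\ref{shift}) is too rough to come from a smooth diffeomorphism. We shall imitate it on finer and finer finite sets of times, at a bounded cost, and conclude that $F$ is insensitive to it.

\begin{proof}
Extend $F$ by zero to all networks. For $n$ a power of two, the {\it skeleton} $\zeta$ of a network is the list of its frames at times in $\frac1n\mathbb Z$, with $y_0$ standing for the vertex. Its law has a smooth density $m_n(\zeta)$, which is a product of factors $p_{1/n}$. Given $\zeta$, the $2Nn$ pieces $I$ between consecutive skeleton times are independent, by the Markov property.

Let ${\cal X}_n$ be the open set of skeletons over distinct points with $m_n>0$. By Lemma \ref{arcs}(b), it contains the skeleton of every embedded network. For a vector field $\xi$ on $M$ and a function $H$ on ${\cal X}_n$, put
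\[
\|\xi\|_n=\|\xi\|_{C^2}+\tfrac1n\|\xi\|_{C^3},\qquad
|\dd H|_n(\zeta)=\sup_{\|\xi\|_n\leq1}|V_\xi H(\zeta)| .
\]
Below, $K$ denotes constants independent of $n$.

\head{Step 1. Smooth approximations with small gradient}
We claim that there are smooth functions $F_n$ on ${\cal X}_n$ such that
\begin{equation}
\int_{\cal O}\big(|F_n-F|+|\dd F_n|_n\big)\,\dd\nu\longrightarrow0
\quad\text{for every localization of }\nu. \label{approx}
\end{equation}
Put $H_n={\mathbb E}(F|\zeta)$. By martingale convergence, $H_n\to F$ in the localized $L^2$ norm.

Let $\chi\in C_c^\infty({\cal X}_n)$, and let $\varphi_s$ be the flow of $\xi$. By (\ref{qi}) and the invariance of $F$, the integral $\int F\,(\chi\circ\varphi_s)\,r_{\varphi_s}\dd\nu$ does not depend on $s$. The $s$-derivative of $(\chi\circ\varphi_s)r_{\varphi_s}$ is $r_{\varphi_s}\cdot(V_\xi\chi+\chi D_\xi)\circ\varphi_s$, whose $L^1$ norm is finite and constant. Integrating in $s$ and using Fubini's theorem, we find
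\[
\int F\,(V_\xi\chi+\chi D_\xi)\,\dd\nu=0 .
\]
Since $\dd\zeta$ is invariant, this says that $V_\xi(m_nH_n)=m_n{\mathbb E}(FD_\xi|\zeta)$ as distributions. The same identity holds with $F$ replaced by $1$. Combining the two,
\begin{equation}
V_\xi H_n={\rm Cov}(F,D_\xi\,|\,\zeta). \label{cov}
\end{equation}
The fields $V_\xi$ span every tangent space of ${\cal X}_n$, so $H_n\in W^{1,1}_{\rm loc}({\cal X}_n)$.

Let $D_{\xi,I}$ be the contribution of the piece $I$ to $D_\xi$. Write it as in (\ref{St}) and integrate by parts. The coefficients involve two derivatives of $\xi$, and $I$ lasts a time $1/n$. Hence
\[
|D_{\xi,I}|\leq\|\xi\|_n\,Y_I,\qquad
Y_I=K\big(1+\sup_I|\dot\gamma|\big)\max_i\,{\rm osc}_I Z_i .
\]
The Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities give $\int Y_I^2\,\dd\nu\leq K/n$ for localized $\nu$. By conditional independence,
\[
{\rm Var}(D_\xi|\zeta)=\sum_I{\rm Var}(D_{\xi,I}|\zeta)\leq\|\xi\|_n^2\sum_I{\mathbb E}(Y_I^2|\zeta).
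\]
Apply this and (\ref{cov}) to a countable dense set of $\xi$. We obtain
\[
\int|\dd H_n|_n\,\dd\nu\leq\|F-H_n\|_{L^2}\Big(\sum_I\int Y_I^2\,\dd\nu\Big)^{1/2}
\leq K\|F-H_n\|_{L^2}\longrightarrow0 .
\]
Finally, mollify $H_n$ on the pieces of a locally finite partition of unity of ${\cal X}_n$, with summable errors. This gives a smooth $F_n$ with $\int(|F_n-H_n|+|\dd(F_n-H_n)|_n)\,m_n\dd\zeta\leq1/n$, and proves (\ref{approx}).

\head{Step 2. Interpolation by vector fields}
Call a $C^1$ curve $\omega_s$ of embedded networks, $0\leq s\leq1$, {\it tame} if in local coordinates $X=(\partial_se)e^{-1}$ is Lipschitz in $t$ on each arc, uniformly in $s$. We claim that then
\begin{equation}
|F_n(\omega_1)-F_n(\omega_0)|\leq K\int_0^1|\dd F_n|_n(\omega_s)\,\dd s, \label{upper}
\end{equation}
where $K$ depends only on the curve. Put $v=\partial_s\gamma$. It suffices to find, for each $s$ and $n$, a smooth $\xi$ with $\|\xi\|_n\leq K$ whose one-jet at the skeleton points is $(v,X)$.

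Work in a chart. The pair $(v,X)$ has the same value on all arcs meeting at a junction, and $\dot v=X\dot\gamma$. Integrate this relation along the network and use the bi-Lipschitz property. For points $x,x'$ of the network we get
\[
|X(x')-X(x)|\leq K|x'-x|,\qquad |v(x')-v(x)-X(x)(x'-x)|\leq K|x'-x|^2 .
\]
By Whitney's theorem \cite[Ch.~VI]{St}, a bounded jet on a closed set satisfying these inequalities extends to a $C^{1,1}$ field $\eta$, with norm controlled by these bounds.

Convolve $\eta$ with an even mollifier of width $1/n$. The result $\eta_n$ satisfies
\[
\|\eta_n\|_n\leq K,\qquad|\eta_n-\eta|\leq K/n^2,\qquad|D\eta_n-D\eta|\leq K/n .
\]
The skeleton points are at least $1/(Kn)$ apart. At each of them, correct the one-jet by an affine field times a bump function of radius comparable to $1/n$, keeping the supports disjoint. The total correction is bounded in $\|\cdot\|_n$. A fixed partition of unity joins the charts and preserves the one-jets. This proves (\ref{upper}).

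\head{Step 3. Moving one arc freely}
Fix $\omega^*\in{\cal O}$ and single out one of its arcs, $a^*$. Write networks as $(a,b)$, where $b$ stands for the remaining arcs. Then $\nu=\int Q(\dd a)R_{\partial a}(\dd b)$, where $R_y$ collects the other factors of (\ref{nu}). For each $\varphi$ we have $\varphi_*(r_\varphi R_y)=R_{\varphi y}$ for almost every pair $y$, with $r_\varphi$ now the product over $b$.

Take a transitive family at $\partial a^*$. As in Lemma \ref{arcs}(b), choose $y^\circ$ near $\partial a^*$ at which this identity holds for almost every $\varphi_\theta$, and at which (\ref{St}) is defined almost everywhere. Define $\theta(a)$ by $\varphi_{\theta(a)}y^\circ=\partial a$. Near $\omega^*$ we obtain coordinates $(a,b^\circ)$, where $b^\circ$ has the fixed ends $y^\circ$:
\begin{equation}
\omega=(a,\varphi_{\theta(a)}b^\circ),\qquad
\nu=r_{\varphi_{\theta(a)}}(b^\circ)\;Q(\dd a)\,R_{y^\circ}(\dd b^\circ). \label{chart}
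\end{equation}
Choose a product neighbourhood ${\cal U}\times{\cal V}\subset{\cal O}$ of $\omega^*$ in these coordinates. Take for ${\cal U}$ a small neighbourhood of the initial frame times a small uniform ball in $g$. This ball is convex.

Pass to a subsequence along which (\ref{approx}) is summable on ${\cal U}\times{\cal V}$. For fixed $b^\circ$, the density in (\ref{chart}) has a positive lower bound. So for almost every $b^\circ$, which we now fix, $F_n\to F$ holds $Q$-almost everywhere on ${\cal U}$, and the function
\[
\Sigma=1_{\cal U}\sum_n|\dd F_n|_n
\]
is $Q$-integrable.

Fix a continuous $h$. The Cameron--Martin formula gives
\[
\int_0^1\!\dd s\int\Sigma(T_{sh}a)\,
\exp\Big(-s\!\int(h,\dd B)-\tfrac{s^2}2\!\int(h,h)\dd t\Big)\,Q(\dd a)=\int\Sigma\,\dd Q<\infty .
\]
The exponential is positive and continuous in $s$. Hence $\int_0^1\Sigma(T_{sh}a)\,\dd s<\infty$ for almost every $a$.

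Suppose that $T_{sh}a\in{\cal U}$ for all $s\in[0,1]$. The networks with coordinates $(T_{sh}a,b^\circ)$ then form a tame curve. Indeed, on the chosen arc $e=\tau kg$ with $g$ independent of $s$, so $X=\partial_s(\tau k)(\tau k)^{-1}$. This is $C^1$ in $t$, by the differential equations for $\tau$ and $k$. On the other arcs, $X$ is the derivative of a smooth vector field, evaluated along a $C^1$ curve. Letting $n\to\infty$ in (\ref{upper}), we conclude that for almost every $a$,
\begin{equation}
T_{sh}a\in{\cal U}\ \text{ for all }s\in[0,1]\quad\Longrightarrow\quad F(T_ha,b^\circ)=F(a,b^\circ). \label{seg}
\end{equation}

Let ${\cal T}$ be a countable dense additive group of continuous matrix functions. Outside a null set of $a$, (\ref{seg}) holds for all $h\in{\cal T}$ at all points $T_{h'}a$ with $h'\in{\cal T}$. Suppose only that $a=(z,g)$ and $T_ha=(z,kg)$ lie in ${\cal U}$, with $h\in{\cal T}$. By convexity, $(z,k_sg)\in{\cal U}$ for $k_s=(1-s)+sk$. The functions $g^{-1}k_s^{-1}\dot k_sg$ thus join $0$ to $h$ inside the open set $\{h':T_{h'}a\in{\cal U}\}$. Replace this path by a polygon with vertices in ${\cal T}$ and apply (\ref{seg}) to each side. Again $F(T_ha,b^\circ)=F(a,b^\circ)$.

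Wiener measure is ergodic under any dense group of Cameron--Martin shifts \cite[\S2.5]{Bo}. So, given two sets of positive $P_z$-measure, some $T_h$ with $h\in{\cal T}$ maps a non-null part of one into the other. It follows that on ${\cal U}\times{\cal V}$ the function $F$ depends only on $z$ and $b^\circ$. In particular, near $\omega^*$ it depends only on the junction frames and the other arcs.

\head{Step 4. Conclusion}
Step 3 applies to each of the $2N$ arcs. Take a neighbourhood of $\omega^*$ defined by confining each arc to a small open set. Given $y$, the measure on it is a product, and $F$ depends on none of the factors. Hence $F=\bar F(y)$ there.

By invariance and Lemma \ref{arcs}(b), for each $\varphi$ near the identity $\bar F(\varphi y)=\bar F(y)$ for Lebesgue-almost every $y$ near the junction frames of $\omega^*$. A transitive family and Fubini's theorem show that $\bar F$ is almost everywhere constant near these frames. Thus $F$ is almost everywhere constant near each point of ${\cal O}$. The constants agree on overlaps, since $\nu$ charges open sets. As ${\cal O}$ is connected and separable, the proof is complete.
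\end{proof}

\subsection{Quantum analysis}

We now prove the Theorem.

\head{(i) Group law and continuity}
Each operator (\ref{U}) is unitary, by (\ref{qi}). Under $\omega\mapsto\varphi\omega$, the function $w$ becomes $w+\lambda_\varphi$, and $J_{\varphi\omega}(\beta')=J_\omega(\varphi^*\beta')$. Therefore
\[
J_\omega(w\,\dd\lambda_\varphi)+J_{\varphi\omega}(w\,\dd\lambda_{\varphi'})
=J_\omega(w\,\dd\lambda_{\varphi'\circ\varphi})+J_\omega(\lambda_\varphi\,\dd\varphi^*\lambda_{\varphi'}).
\]
This produces the term proportional to $c$ in (\ref{group}), while (\ref{Weyl}) produces $f\,\dd\varphi^*f'$. The terms in $\alpha$ and $\tilde C$ compose additively. So $U$ is a homomorphism. Its charge and level are read from (\ref{U}).

Bounded continuous $\Psi$ that vanish for $y$ outside a compact set are dense. For such $\Psi$, and a sequence in $G$ tending to the identity, the transformed functions converge to $\Psi$ almost everywhere. Their norms equal that of $\Psi$, so they converge in ${\cal H}$. Since $G$ is metrizable, $U$ is strongly continuous.

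\head{(ii) Irreducibility}
Let a bounded operator $T$ commute with $U$. By Lemma \ref{decode}, countably many of the functions ${\rm e}^{-iJ_\omega(\beta)}$ separate the points of a Borel set of full measure. By the Lusin--Souslin theorem they generate its Borel $\sigma$-algebra, and hence the von Neumann algebra $L^\infty({\cal O},\nu)$. Thus $T$ acts by a measurable field of operators $T(\omega)$ on ${\cal F}$. Almost every $T(\omega)$ commutes with $W_\omega(f)$ for a countable dense set of $f$, and so for all $f$.

For each embedded $\omega$, the vectors $\hat f_\omega$ are dense in the one-particle space. Indeed, any real $C^1$ functions on the $N$ loops that vanish near the vertex extend jointly to a $C^1$ function on $M$, which is a $C^1$ limit of smooth ones. Modulo constants, such functions are dense in the Sobolev space $H^1$ of each loop. The image of these Sobolev spaces contains all finitely supported sequences.

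The Weyl operators depend strongly continuously on their argument and act irreducibly on Fock space \cite[Prop.~5.2.4]{BR}. So $T(\omega)$ is a scalar $F(\omega)$. Commutation with $U(\varphi,0,0)$ says that $F\circ\varphi=F$ almost everywhere. By Proposition \ref{erg}, applied to the real and imaginary parts, $F$ is constant.

\head{(iii) Generators}
Let ${\cal R}$ be the algebra of functions on ${\cal E}$ generated by $w$ and the frame components of smooth tensor fields. It is stable under lifted vector fields and contains the entries of $h_\xi$. Let ${\cal D}_0$ be spanned by the restrictions to ${\cal O}$ of
\[
\chi(\zeta)\;P(\omega)\;\Phi_\omega(f_1)\cdots\Phi_\omega(f_k)|0\rangle .
\]
Here $\chi$ is a smooth compactly supported function of some skeleton, and $P$ is a polynomial in integrals $\int R\,\dd t$ and $\int R\,\dd B_{ij}$ over the arcs, with $R\in{\cal R}$.

These integrals and the norms $\|\hat f_\omega\|$ have all moments for localized $\nu$, so ${\cal D}_0\subset{\cal H}$. The closure of ${\cal D}_0$ is stable under the functions $\chi(\zeta)$, hence under $L^\infty({\cal O},\nu)$. Its vectors are total in each fibre, by the density shown in (ii). So ${\cal D}_0$ is dense.

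We have
\[
V_\xi\!\int\! R\,\dd B=\int(\xi R)\,\dd B+\int R\,h_\xi\,\dd t,\qquad
V_\xi w=\dv\xi,\qquad[V_\xi,\Phi(f)]=\Phi(\xi f).
\]
Hence the operators (\ref{pi}) preserve ${\cal D}_0$. The identity $V_\xi h_\eta-V_\eta h_\xi=h_{{\cal L}_\xi\eta}$ gives $V_\xi D_\eta-V_\eta D_\xi=D_{{\cal L}_\xi\eta}$. Together with $[\Phi(f),\Phi(f')]=-2iJ(f\,\dd f')$ and $\dd\tilde C=0$, these relations yield (\ref{alg}).

Let $X\in\mathfrak g$ and $\Psi\in{\cal D}_0$. Using versions of the stochastic integrals as in (\ref{St}), the function $s\mapsto(U(\exp sX)\Psi)(\omega)$ is $C^1$ for almost every $\omega$. Differentiating and using the group law gives
\[
U(\exp sX)\Psi-\Psi=\int_0^sU(\exp s'X)\,\pi(X)\Psi\,\dd s' .
\]
This holds almost everywhere, and hence in ${\cal H}$. So the generator of $U(\exp sX)$ agrees with $\pi(X)$ on ${\cal D}_0$.

Conjugation by $G$ permutes the generators by the adjoint action. The span ${\cal D}$ of $U(G){\cal D}_0$ is therefore invariant under all of them, and (\ref{alg}) holds on it. A dense subspace of the domain of a generator that is invariant under its unitary group is a core \cite[Thm.~VIII.11]{RS}. This gives essential skew-adjointness on ${\cal D}$.

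For the last assertion, suppose first that $J_\omega(\beta)$ is almost everywhere constant. By continuity it is constant on ${\cal O}$, so $J_\omega(i_\eta\dd\beta)=0$ for all vector fields $\eta$. Then $i_{\dot\gamma}\dd\beta=0$ along every network in ${\cal O}$. Every non-zero tangent vector occurs as some $\dot\gamma$, so $\dd\beta=0$.

Now let $\pi(\xi+f+\beta)$ be a scalar. Commuting with $\pi(\beta')$ gives ${\cal L}_\xi\dd\beta'=0$ for all $\beta'$, so $\xi=0$. Commuting with $\pi(f')$ then gives $\dd f\wedge\dd f'=0$ for all $f'$, so $f$ is constant. Finally $\beta$ is closed.

\head{(iv) Inequivalence}
A unitary equivalence preserves the charge. It also preserves the joint spectral measure class of the operators $J(\beta)$, for $\beta$ in a countable dense set. This is the class of the image of $\nu|_{\cal O}$ under $\omega\mapsto J_\omega$, so the two sets of currents must meet. A current determines its fluxes. Varying the flux of a contractible loop therefore gives a continuum of inequivalent representations at fixed $\alpha$, $C$ and $\tilde C$. \hfill$\Box$

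\section{Physical interpretation}

\head{Breakdown of diffeomorphism invariance}
A main motivation of \cite{AJ} is that the extension turns the diffeomorphism constraints into second-class ones. In our Hilbert space this takes a precise form. Let $c\neq0$, and suppose that $\Psi\in{\cal D}$ is annihilated by all $\pi(\xi)$. By (\ref{alg}), it is annihilated by all $J(\dv\xi\,\dd\dv\eta)$. Every function of zero mean is a divergence, so these forms span all one-forms modulo exact ones. Since $J_\omega\neq0$, we get $\Psi=0$. The diffeomorphisms cannot be imposed as constraints on these states, and they act as a unitary dynamical symmetry.

\head{Tetrads from the extension}
In \cite{AJ}, tetrads are supplied as additional structure. By Lemma \ref{decode}, the frame $e_a^\mu(t)$ along the strings is here a measurable function of the commuting operators $S^\rho$. The same is true of $g^{\mu\nu}(t)=\eta^{ab}e^\mu_ae^\nu_b$, which transforms as a contravariant metric. This metric lives only on the network, and we derive no field equation for it.

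\head{Energy and level}
The level is the total flux (\ref{level}) of the strings around the cycles of $M$, and it is not quantized. On the torus, at non-zero level, no translation generator has a ground state in ${\cal D}$. Such a state would be annihilated by the modes lowering its energy, and the first computation in Proposition \ref{nogo} would give $C=0$. That computation does not use the bracket $[L,L]$. It therefore also rules out, at non-zero level and for any Virasoro-like cocycle, unitary modules of lowest energy with respect to a translation, a case of the proposal in \cite{La14}.

\section{Conclusions}

The perturbative maximum-weight representation of \cite{AJ} has an indefinite scalar product unless its parameters vanish. Formula (\ref{U}) replaces it by exact, irreducible, unitary representations of the same symmetry, for all values of the parameters and on all closed oriented manifolds with $d\geq2$. The main step is the ergodicity of the measure (\ref{nu}) on each isotopy class of embedded framed networks.

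We have treated the extension considered in \cite{AJ}. The second Virasoro-like cocycle, $\tr(D\xi\,\dd D\eta)$, is not covered, and we do not claim that our family exhausts the irreducible unitary representations.

\end{document}
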